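# A short construction of the Frobenius manifold of an elliptic root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satake proved that the orbit space of an elliptic Weyl group of codimension 1 carries a Frobenius structure with prescribed Euler field and intersection form, unique up to scaling. His proof rests on K. Saito's theory of elliptic Coxeter transformations and flat invariants, and on Dubrovin's flat pencils. We prove the full theorem directly from the Chevalley theorem that describes the orbit space. Saito's flat metric is obtained along the way.

## 1. The theorem

### Setting

We follow [Sa1]. Let $R\subset(F,I)$ be an oriented elliptic root system with a signed marking $a$ such that $R/\mathbb Ra$ is reduced, and put $n=\dim F\ge3$. Let $\{a,b\}$ be an admissible frame of $\operatorname{rad}I$. Let $(F^1,I^1)$ be the hyperbolic extension, so that $\dim F^1=n+1$ and $\operatorname{rad}I^1=\mathbb Ra$. The reflections in the roots generate a group $W\subset GL(F^1)$, which acts on

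$$X=\{x\in\operatorname{Hom}_{\mathbb R}(F^1,\mathbb C): x(a)=1,\ \operatorname{Im}x(b)>0\}.$$

(In [Sa1] these are $\tilde W$ and $\tilde{\mathbb E}$.) Put $\tau(x)=x(b)$, a function with values in the upper half-plane $\mathbb H$.

Thus $X$ is a half-space in a complex affine space of dimension $n$. The form $I^1$ induces a constant nondegenerate symmetric form $I^*$ on $T^*X$, and $W$ acts by affine isometries preserving $\tau$. Invariants are graded by a nonzero constant vector field $E'$ that annihilates $F$. Since $I^*(d\tau,\cdot)$ also annihilates $F$, it is a nonzero constant multiple of $E'$.

The only result we quote is the description of the orbit space $M=X/\!/W$, which is the analytic spectrum of the graded $\mathcal O_{\mathbb H}$-algebra of invariants.

**Chevalley theorem** ([L], [BS], [KP], [Wi]; for this form see [S2, §§3–4]). *The group $W$ acts properly discontinuously on $X$. The algebra of invariants is freely generated by functions $s_1,\dots,s_{n-1}$ with $E's_i=c_is_i$ and $c_1\ge\dots\ge c_{n-1}>0$. With $s_n=\tau$, the map $s=(s_1,\dots,s_n)$ identifies $M$ with $\mathbb C^{n-1}\times\mathbb H$, and the analytic quotient $X/W$ with $(\mathbb C^{n-1}\setminus\{0\})\times\mathbb H$.*

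This is also the starting point of [Sa1]. It holds in every codimension and makes no assertion about $I^*$.

Put $E=E'/c_1$. A tensor $T$ has *degree* $r$ if $\mathcal L_ET=rT$. Let $\nu_i$ be the degree of $s_i$. *Codimension 1* means $c_1>c_2$, that is,

$$1=\nu_1>\nu_2\ge\dots\ge\nu_{n-1}>\nu_n=0 .$$

A *Frobenius structure* $(\circ,e,E,J)$ consists of a flat holomorphic metric $J$, with Levi-Civita connection $\nabla$, and a commutative associative holomorphic product $\circ$ on $TM$ with flat unit $e$, subject to three axioms:

- *Invariance:* $J(U\circ V,Z)=J(U,V\circ Z)$.
- *Potentiality:* $\nabla_U(V\circ Z)=\nabla_V(U\circ Z)$ for flat fields $U,V,Z$.
- *Homogeneity:* $\circ$ has degree 1, and $J$ has some degree.

Its *intersection form* is $(\alpha,\beta)\mapsto J(E,J^*\alpha\circ J^*\beta)$. Here $J^*$ denotes the dual metric, viewed also as a map $T^*M\to TM$.

**Theorem** (Satake [Sa1]). *Assume codimension 1.*

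1. *$M$ has a Frobenius structure $(\circ,e,E,J)$ with Euler field $E$ and intersection form $I^*$.*
2. *For each $c\in\mathbb C^*$, $(c^{-1}\circ,ce,E,c^{-1}J)$ is another such structure.*
3. *There are no others.*

### Earlier proofs

The proof in [Sa1] has three layers.

- Saito constructs a Coxeter transformation from the elliptic Dynkin diagram and proves that it has a regular eigenspace [S1, §§8–11].
- From this and a theory of logarithmic connections, he obtains a normalized unit field, a nondegenerate flat metric and flat coordinates [S2, §§5–11].
- Satake quotes these results, forms a flat pencil, defines a product, and constructs a potential to verify the axioms.

The shortest route I know in the literature replaces much of the third layer by Dubrovin's reconstruction theorem, with his remark on the non-regular case [D2, Theorem 2.1 and the following Remark]. It still needs the first two layers.

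Satake's later *good basic invariants* [Sa2] describe the flat coordinates, the form $I^*$ and the product by Taylor expansion along a curve in $X$ (see [KM] for finite groups). That work takes its curve from Saito's Coxeter transformation and describes the structure already constructed in [Sa1].

### What is new

The proof below uses no result from any of the three layers.

1. The theory of the Coxeter transformation is replaced by one observation about the squared distance function (Lemma 2). No diagram, classification, discriminant or table of degrees is needed.
2. Taylor expansion is used to *construct* the structure. One weight count (Lemma 4) does the work of Saito's normalization, nondegeneracy and flatness theorems. Our metric is a constant invertible matrix by definition.
3. The axioms follow by letting one coordinate tend to infinity in two identities satisfied by every Jacobian matrix (§5). No flat pencil or potential is constructed, and no differential equation is integrated.

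Several ideas are borrowed, and are proved here in the form needed. Lemma 1 is a version of Solomon's theorem [So]. The isometry $\rho$ is found as in Springer's theory of regular elements [Sp]. The coordinates of Lemma 3, and the idea of computing $I^*$ in them, come from [Sa2]. The matrix $\Gamma$ and formula (9) go back to Dubrovin [D1].

## 2. Preliminaries

Multiplying $J$ by a nonzero constant divides the intersection form by that constant. We may therefore replace $I^*$ by the constant multiple $g$ for which

$$g(d\tau,df)=Ef\quad\text{for all functions } f. \tag{1}$$

Since $\nu_1,\dots,\nu_{n-1}>0$, Taylor expansion shows that a homogeneous holomorphic function on $M$ is a polynomial in $s_1,\dots,s_{n-1}$ over $\mathcal O(\mathbb H)$. It vanishes if its degree is negative, and depends only on $\tau$ if its degree is 0.

For $p\in X$ the stabilizer $W_p$ is finite. By the Chevalley theorem, holomorphic germs on $M$ at $s(p)$ are exactly the $W_p$-invariant germs on $X$ at $p$.

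**Lemma 1.** *Every $W$-invariant holomorphic function or 1-form on $X$ is the pullback of a unique holomorphic function or 1-form on $M$.*

*Proof.* Functions descend to $X/W$ by definition. For 1-forms, suppose first that $W_p$ fixes a hyperplane pointwise. In suitable affine coordinates centred at $p$, it is then generated by $z_1\mapsto\epsilon z_1$, with $\epsilon$ a root of unity of order $m\ge1$. Expanding in powers of $z_1$ shows that an invariant 1-form is a combination of $d(z_1^m),dz_2,\dots,dz_n$ with invariant holomorphic coefficients. So it descends near $s(p)$.

The remaining points $p$ form a locally finite union of affine subspaces of codimension at least 2. By Hartogs' theorem the form extends to all of $X/W$. Finally, functions and forms extend across $\{0\}\times\mathbb H$, which has codimension $n-1\ge2$. ∎

In particular, the invariants $g(ds_i,ds_j)$ define the holomorphic extension of $g$ to $M$ to which the Theorem refers.

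## 3. A regular fixed point

Put $\zeta_i=\exp(2\pi\sqrt{-1}\,\nu_i)$. Codimension 1 says that $\zeta_i=1$ only for $i=1$ and $i=n$.

The translation $\sigma$ of $X$ by $2\pi\sqrt{-1}\,E$ satisfies $\sigma^*s_i=\zeta_is_i$. Choose $p_0\in X$ with $s(p_0)=(1,0,\dots,0,\tau_0)$ for some $\tau_0$. Then $s(\sigma p_0)=s(p_0)$, so $w\sigma p_0=p_0$ for some $w\in W$. Hence $\rho=w\sigma$ is an affine isometry with

$$\rho(p_0)=p_0,\qquad \rho^*s_i=\zeta_is_i .$$

**Lemma 2.** *At every fixed point $p$ of $\rho$ we have $s_1(p)\ne0$, and $ds_1,\dots,ds_n$ are linearly independent.*

*Proof.* For $1<i<n$ we have $s_i(p)=\zeta_is_i(p)$, so $s_i(p)=0$. Therefore $s_1(p)\ne0$. Since $Es_1=s_1$ and $E\tau=0$, the covectors $ds_1$ and $d\tau$ are independent at $p$.

Consider the squared distance $q(y)=g^{-1}(y-p,y-p)$, where $g^{-1}$ is the metric on vectors dual to $g$. It is invariant under every affine isometry fixing $p$. Invariance under $W_p$ gives $q=f(s_1,\dots,s_n)$ for a unique holomorphic germ $f$ at $s(p)$. Write $f_i$ and $f_{ij}$ for its partial derivatives at $s(p)$.

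Invariance under $\rho$ gives $f_i=\zeta_if_i$, so $f_i=0$ for $1<i<n$. Then $0=dq|_p=f_1\,ds_1+f_n\,d\tau$ gives $f_1=f_n=0$ as well. The Hessian of $q$ at $p$ is therefore

$$2g^{-1}=\sum_{i,j}f_{ij}\,ds_i\otimes ds_j .$$

The left side is nondegenerate, so no nonzero vector is annihilated by all the $ds_i$. ∎

Let $x_i$ be the first-order Taylor polynomial of $s_i$ at $p_0$. By Lemma 2, these are affine coordinates identifying $X$ with $\mathbb C^{n-1}\times\mathbb H$. Since $Ex_i=\nu_is_i(p_0)=\delta_{i1}$, we have

$$x_n=\tau,\qquad \rho^*x_i=\zeta_ix_i,\qquad E=\partial/\partial x_1. \tag{2}$$

The matrix $\eta_{ij}=g(dx_i,dx_j)$ is constant, symmetric and invertible, and $\eta_{in}=\delta_{i1}$ by (1). Replace $x_1$ by $x_1-\frac12\eta_{11}\tau$. This preserves all these properties and makes $\eta_{11}=0$.

If $\eta_{ij}\ne0$, then $\zeta_i\zeta_j=1$ because $\rho$ is an isometry, so $\nu_i+\nu_j\in\{0,1,2\}$. The values 0 and 2 are excluded because $\eta_{nn}=\eta_{11}=0$. Thus

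$$\eta_{in}=\delta_{i1},\qquad\qquad \eta_{ij}\neq0\ \Longrightarrow\ \nu_i+\nu_j=1 . \tag{3}$$

The same implication then holds for the entries of $\eta^{-1}$.

## 4. Coordinates on the orbit space

By (2), $\rho$ fixes every point of the curve $S=\{x_1=\dots=x_{n-1}=0\}\cong\mathbb H$. Expand functions and 1-forms on $X$ in powers of $x_1,\dots,x_{n-1}$, with coefficients in $\mathcal O(\mathbb H)$. Give $x_i$ and $dx_i$ the *weight* $\nu_i$, and give functions of $\tau$ weight 0. (Weight is different from degree.)

Write $O(r)$ for a series all of whose terms have weight at least $r$. The operator $d$ preserves $O(r)$, and $\partial/\partial x_k$ maps it to $O(r-\nu_k)$.

**Lemma 3.** *There are free generators $t_1,\dots,t_{n-1}$ of the algebra of invariants such that, with $t_n=\tau$, each $t_i$ has degree $\nu_i$ and*

$$t_i=\delta_{i1}+x_i+O(\nu_i+1). \tag{4}$$

*Proof.* By Lemma 2, $s_1|_S$ is a nowhere vanishing function of $\tau$. Dividing $s_1$ by it, we may assume $s_1|_S=1$.

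The map $\rho^*$ multiplies a term of weight $r$ by $\exp(2\pi\sqrt{-1}\,r)$. So only weights congruent to $\nu_i$ modulo $\mathbb Z$ occur in $s_i$, and

$$s_i=\delta_{i1}+\phi_i(x)+O(\nu_i+1),$$

where $\phi_i$ has weight exactly $\nu_i$ and $\phi_n=s_n=\tau$.

For $i<n$, the polynomial $\phi_i$ is a linear form in the variables of weight $\nu_i$ plus a polynomial in variables of smaller weight. Along $S$, the Jacobian matrix of $\phi=(\phi_1,\dots,\phi_n)$ equals that of $s$, so it is invertible by Lemma 2. Solving for the variables in order of increasing weight gives an inverse $\psi$ of $\phi$, in which $\psi_i$ is again a polynomial of weight $\nu_i$ over $\mathcal O(\mathbb H)$. Hence $t=\psi(s)$ is a new system of generators, with the same degrees.

Since $\partial s_1/\partial x_1=s_1=1$ on $S$, the coefficient of $x_1$ in $\phi_1$ is 1. For weight reasons $x_1$ occurs nowhere else in $\phi$. So $\phi$ and $\psi$ commute with translation by $\varepsilon=(1,0,\dots,0)$, and

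$$t_i-\delta_{i1}=\psi_i(s-\varepsilon)=\psi_i(\phi(x))+O(\nu_i+1)=x_i+O(\nu_i+1).\qquad∎$$

From now on we use $t_1,\dots,t_n$ as global coordinates on $M$. Let $P=(\partial t_i/\partial x_k)$, so that $dt=P\,dx$ as column vectors. Define a matrix of functions and a matrix of 1-forms by

$$G=P\eta P^{\mathsf T}=\big(g(dt_i,dt_j)\big),\qquad \Gamma=P\eta\,dP^{\mathsf T}.$$

An element of $W$ changes $P$ to $PA$, with $A$ constant and $A\eta A^{\mathsf T}=\eta$. So $G$ and $\Gamma$ are invariant, and by Lemma 1 they are holomorphic on $M$. Since $EP_{ik}=\nu_iP_{ik}$, both $G_{ij}$ and $\Gamma_{ij}$ have degree $\nu_i+\nu_j$, and

$$\Gamma_{ij}(E)=\nu_jG_{ij}. \tag{5}$$

Call a 1-form *independent of $t_1$* if its coefficients in the basis $dt_1,\dots,dt_n$ are.

**Lemma 4.** *The matrices $G-t_1\eta$ and $\Gamma$ are independent of $t_1$.*

*Proof.* By (4),

$$P_{ik}=\delta_{ik}+O(\nu_i-\nu_k+1)=O(\nu_i-\nu_k),\qquad dP_{jl}=O(\nu_j-\nu_l+1).$$

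In the sums $G_{ij}=\sum P_{ik}\eta_{kl}P_{jl}$ and $\Gamma_{ij}=\sum P_{ik}\eta_{kl}\,dP_{jl}$, only terms with $\nu_k+\nu_l=1$ occur, by (3). Hence $G_{ij}-\eta_{ij}$ and $\Gamma_{ij}$ are $O(\nu_i+\nu_j)$.

By (3) and $t_1=1+O(1)$, the function $G_{ij}-t_1\eta_{ij}$ is also $O(\nu_i+\nu_j)$, and it has degree $\nu_i+\nu_j$. It remains to show that a nonzero function or 1-form $\omega$ on $M$ which has degree $r$ and is $O(r)$ must be independent of $t_1$.

Write $\omega=\sum_{k=0}^m t_1^k\,\omega_k(t)$, where $\omega_k$ is independent of $t_1$ and has degree $r-k$, and $\omega_m\ne0$. By (4), the lowest-weight part of the expansion of $\omega$ is $\omega_m(x)$. This is nonzero and has weight $r-m$. So $m=0$. ∎

## 5. Existence

Wherever $G$ is invertible on $X$, we have $G^{-1}\Gamma=(P^{\mathsf T})^{-1}dP^{\mathsf T}$. Therefore

$$\Gamma^{\mathsf T}\wedge G^{-1}\Gamma=dP\wedge\eta\,dP^{\mathsf T}=d\Gamma, \tag{6}$$

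$$dt^{\mathsf T}\wedge G^{-1}\Gamma=dx^{\mathsf T}\wedge dP^{\mathsf T}=-d(dt^{\mathsf T})=0 . \tag{7}$$

Read these identities on $M$, fix $t_2,\dots,t_n$, and let $t_1\to\infty$. By Lemma 4, the coefficients of $\Gamma$ and $d\Gamma$ stay fixed, $G$ is eventually invertible, and $t_1G^{-1}\to\eta^{-1}$. So (6) gives $d\Gamma=0$. Multiplying (6) and (7) by $t_1$ and taking the limit again, we obtain on all of $M$

$$d\Gamma=0,\qquad \Gamma^{\mathsf T}\wedge\eta^{-1}\Gamma=0,\qquad dt^{\mathsf T}\wedge\eta^{-1}\Gamma=0 . \tag{8}$$

Define a symmetric matrix $C$ of closed holomorphic 1-forms on $M$ by

$$C_{ij}=\frac{dG_{ij}}{\nu_i+\nu_j}\quad\text{for }(i,j)\ne(n,n),\qquad C_{nn}=dt_n . \tag{9}$$

By (1), $G_{in}=\nu_it_i$. So the last column of $C$ is $dt$, and $G_{nn}=0$. For all $i,j$, the form $C_{ij}$ has degree $\nu_i+\nu_j$ and satisfies $C_{ij}(E)=G_{ij}$.

Since $\Gamma$ is closed, Cartan's formula and (5) give

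$$(\nu_i+\nu_j)\Gamma_{ij}=\mathcal L_E\Gamma_{ij}=\nu_j\,dG_{ij}.$$

Thus for $j<n$, the $j$-th column of $C$ is the $j$-th column of $\Gamma$ divided by $\nu_j$. By (8), the first $n-1$ columns of $C^{\mathsf T}\wedge\eta^{-1}C$ vanish. This matrix of 2-forms is skew-symmetric, so it vanishes entirely:

$$C\wedge\eta^{-1}C=0 . \tag{10}$$

Write vector fields as columns in the basis $\partial_i=\partial/\partial t_i$, and define

$$J(U,V)=U^{\mathsf T}\eta^{-1}V,\qquad U\circ V=C(U)\,\eta^{-1}V,\qquad e=\partial_1 .$$

We check the axioms.

- **Flatness.** $J$ and $e$ are constant in the coordinates $t$.

- **Unit.** By (3), $\eta^{-1}e$ is the last basis vector. So $U\circ e$ is the last column of $C(U)$, which is $dt(U)=U$.

- **Commutativity and associativity.** Equation (10) says $U\circ(V\circ Z)=V\circ(U\circ Z)$. Taking $Z=e$ gives commutativity. Then $(U\circ V)\circ Z=Z\circ(U\circ V)=U\circ(V\circ Z)$.

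- **Invariance.** The expression $J(V\circ U,Z)=Z^{\mathsf T}\eta^{-1}C(V)\eta^{-1}U$ is symmetric in $U$ and $Z$.

- **Potentiality.** For constant fields, $\nabla_U(V\circ Z)-\nabla_V(U\circ Z)=dC(U,V)\,\eta^{-1}Z=0$.

- **Homogeneity.** By (3), $J$ has degree 1. The $k$-th component of $\partial_i\circ\partial_j$ is $\sum_lC_{kl}(\partial_i)(\eta^{-1})_{lj}$, which has degree $1+\nu_k-\nu_i-\nu_j$. So $\circ$ has degree 1.

Finally, $J^*dt_i$ is the $i$-th column of $\eta$, so

$$C_{ij}(U)=J(U\circ J^*dt_i,\,J^*dt_j)=J(U,\,J^*dt_i\circ J^*dt_j). \tag{11}$$

Taking $U=E$ shows that the intersection form has matrix $C(E)=G$. This proves part 1.

The rescaling in part 2 preserves the axioms and multiplies the intersection form by $c^{-1}c^{-1}c^{2}=1$. This proves part 2.

## 6. Uniqueness

Let $(\circ',e',E,J')$ be any Frobenius structure on $M$ with intersection form $g$, and let $\nabla'$ be its connection.

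**The unit.** Applying $\mathcal L_E$ to $e'\circ'e'=e'$ gives $[E,e']=-e'$. So the $i$-th component of $e'$ has degree $\nu_i-1$, and therefore $e'=u(\tau)\,\partial_1$. The function $u$ has no zeros, since $e'$ is a unit.

As $e'$ is flat, $\mathcal L_{e'}=\nabla'_{e'}$. This operator annihilates $J'$. It also annihilates $\circ'$, because $\nabla'_{e'}(V\circ'Z)=\nabla'_V(e'\circ'Z)=0$ for flat $V,Z$. Since $\mathcal L_{e'}E=e'$, differentiating the definition of the intersection form gives

$$\mathcal L_{e'}g=J'^*,\qquad \mathcal L_{e'}^2g=0 . \tag{12}$$

Put $v=1/u$ and $y=v(\tau)t_1$. Then $e'y=1$, so $\mathcal L_{e'}dy=0$. With $\dot v=dv/d\tau$, we have

$$g(dy,dy)=v^2G_{11}+2v\dot v\,t_1^2 .$$

By Lemma 4 and $\eta_{11}=0$, the function $G_{11}$ is independent of $t_1$. Applying $e'$ twice and using (12) gives $4u^2v\dot v=0$. Hence $u$ is constant. After a rescaling as in part 2, we may assume $e'=e$.

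**The metric.** By (12) and Lemma 4, $J'^*$ has matrix $\partial_1G=\eta$. So $J'=J$.

**The product.** Define 1-forms $C'_{ij}$ by (11), with $\circ'$ in place of $\circ$. They determine $\circ'$. They are closed by potentiality and have degree $\nu_i+\nu_j$ by homogeneity. They satisfy $C'_{ij}(E)=G_{ij}$ because the intersection form is $g$.

Cartan's formula gives $(\nu_i+\nu_j)C'_{ij}=dG_{ij}$, so $C'_{ij}=C_{ij}$ for $(i,j)\ne(n,n)$. Since $J^*dt_n=e$, also $C'_{nn}=J(\,\cdot\,,e)=dt_n$. Thus $\circ'=\circ$, which proves part 3. ∎
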